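\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of uniqueness for rigid polygons in inverse
elastic scattering with one plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elschner and Hu showed that the far-field pattern of one time-harmonic
elastic plane wave determines a connected rigid polygon. We give a short,
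self-contained proof of this theorem. Reflection in a rigid line is reduced
to a $2\times2$ system of Volterra equations, and the path argument is
replaced by the observation that the mirror images of a sector fill a disk.
The proof also covers obstacles with several components.

\medskip\noindent
{\bf Keywords}: Inverse elastic scattering, uniqueness, rigid polygon,
reflection principle, Volterra equation.
\end{abstract}

\section{Introduction and main result}

Consider a bounded rigid obstacle $D\subset\R^2$ with connected exterior
$D^c:=\R^2\setminus\overline D$. The exterior is an isotropic elastic medium
of unit density, with constant Lam\'e coefficients such that $\mu>0$ and
$\lambda+2\mu>0$. At a frequency $\omega>0$ the displacement $u=(u_1,u_2)$
obeys the Navier equation
\begin{equation}\label{Navier}
\mu\Delta u+(\lambda+\mu)\grad\divv u+\omega^2u=0 .
\end{equation}
Put $k_p:=\omega/\sqrt{\lambda+2\mu}$, $k_s:=\omega/\sqrt\mu$ and
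$\curl\phi:=(-\partial_2\phi,\partial_1\phi)$. Then \eqref{Navier} can be
written as
\begin{equation}\label{Hodge}
u=\grad\phi_p+\curl\phi_s,\qquad
\phi_p:=-\frac{\divv u}{k_p^2},\quad
\phi_s:=-\frac{\partial_1u_2-\partial_2u_1}{k_s^2},
\end{equation}
and $(\Delta+k_\alpha^2)\phi_\alpha=0$ for $\alpha=p,s$. Conversely,
$\grad\phi_p+\curl\phi_s$ solves \eqref{Navier} whenever the potentials solve
these Helmholtz equations. In particular, solutions of \eqref{Navier} are
real-analytic.

We illuminate $D$ by the plane wave
\begin{equation}\label{plane}
u^{in}(x)=c_p\,d\,e^{ik_px\cdot d}+c_s\,d^\perp e^{ik_sx\cdot d},
\qquad (c_p,c_s)\in\C^2\setminus\{0\},
\end{equation}
where $d,d^\perp\in\R^2$ are orthogonal unit vectors. The total field
$u=u^{in}+u^{sc}$ solves \eqref{Navier} in $D^c$ and vanishes on
$\partial D$. The scattered field $u^{sc}$ is radiating in the sense of
Kupradze: its two parts in \eqref{Hodge} satisfy Sommerfeld's condition with
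the wave numbers $k_p$ and $k_s$. With $r=|x|$ and $\hat x=x/r$, one has
\[
u^{sc}(x)=\frac{e^{ik_pr}}{\sqrt r}\,u_p^\infty(\hat x)\,\hat x
+\frac{e^{ik_sr}}{\sqrt r}\,u_s^\infty(\hat x)\,\hat x^\perp+O(r^{-3/2}),
\qquad r\to\infty,
\]
and $u^\infty:=u_p^\infty\hat x+u_s^\infty\hat x^\perp$ is the far-field
pattern.

\begin{definition}
By a polygonal obstacle we mean a bounded open set $D\subset\R^2$ with
connected exterior which is bounded by finitely many line segments and has no
cracks, that is, $D$ is the interior of $\overline D$.
\end{definition}

For the forward problem see \cite[Section 1]{EH} and the references given
there. As in that paper, we use that the total field is continuous up to
$\partial D$. The result to be proved is the following.

\begin{theorem}\label{main}
Fix the frequency $\omega>0$ and one incident wave \eqref{plane}. If two rigid
polygonal obstacles have the same far-field pattern for this wave, then they
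are equal.
\end{theorem}

Uniqueness for rigid elastic obstacles with infinitely many incident waves
goes back to H\"ahner and Hsiao \cite{HH}. Balls and convex polyhedra were
identified from one wave in \cite{HKS}. In acoustics, non-convex sound-soft
polygons and polyhedra were treated by odd reflection in \cite{CY,AR,LZ}, and
recent examples show that one wave does not suffice for general shapes
\cite{WY,DLT}. Elschner and Yamamoto \cite{EY} carried the reflection method
over to the elastic boundary conditions of the third and fourth kinds.
For connected obstacles, Theorem \ref{main} is due to Elschner and Hu
\cite[Theorem 1.3]{EH}, and theirs is the only earlier proof known to us.
Related reflection arguments have since been applied to traction-free
polygons \cite{HRV} and to acoustic impedance polyhedra \cite{DLT}.

The proof in \cite{EH} starts from Duffin's formula \cite{Duffin} for the
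static equation, builds a half-plane Green's tensor from it, and reaches
$\omega>0$ through a volume potential. A nodal polygon is then reflected
repeatedly along a path to infinity. This requires keeping the path away from
corners, proving that the reflection points do not accumulate, and a final
continuation from a half-plane.

We keep the guiding idea of \cite{EH}: reflections carry a nodal polygon far
away from the obstacle, and this forces the field to be entire. None of the
constructions just listed is needed for that. In Section \ref{sec2} we show,
without looking for a reflection formula, that the mirror image of a solution
in a nodal segment exists in every simply connected domain in which the
solution does. The proof comes down to $k_p^2+k_s^2\ne0$. Since the domain is
the same after each reflection, a local argument in one disk then replaces
the path construction; see Section \ref{sec3}.

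The tools are classical. Lemma \ref{Vekua} is Vekua's representation
\cite{Vekua}. Turning a boundary condition into a complex Volterra equation
is Lewy's method \cite{Lewy}, which Sloss \cite{Sloss} extended to a class of
systems. Going around a vertex by reflections is familiar from Poincar\'e's
polygon theorem and from the unfolding of billiards, and the gap between two
obstacles is the set used in Schiffer's argument (see \cite{CK}). All lemmas
are proved below. From scattering theory we take only two standard facts,
both obtained by applying their acoustic versions \cite{CK} to the two parts
in \eqref{Hodge}:
\begin{itemize}
\item[(a)] A radiating solution in a connected exterior domain vanishes if its
far-field pattern does (Rellich's lemma).
\item[(b)] A radiating solution defined in all of $\R^2$ vanishes.
\end{itemize}

\section{Reflection principle}\label{sec2}

We identify $x\in\R^2$ with $z=x_1+ix_2$ and write
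$\partial=\frac12(\partial_1-i\partial_2)$,
$\bar\partial=\frac12(\partial_1+i\partial_2)$, so that
$\Delta=4\partial\bar\partial$. In this section $\Om$ is a simply connected
domain. No symmetry of $\Om$ is assumed.

\subsection{Volterra operators and Vekua's formula}

Suppose that $0\in\Om$. Let $\HH$ be the space of functions holomorphic near
$0$ that extend holomorphically to $\Om$. By a \emph{Volterra operator} we
mean an operator
\[
\KK g(z)=\int_0^zK(z,t)\,g(t)\,dt
\]
whose scalar or matrix kernel $K$ is entire on $\C^2$. Since $\Om$ is simply
connected, $\HH$ is preserved by Volterra operators, as well as by
differentiation.

\begin{lemma}\label{Volterra}
Let $g$ be a $\C^2$-valued function holomorphic near $0$, let $M$ be a
constant invertible matrix, and let $\KK$ be a Volterra operator. If
$Mg+\KK g\in\HH^2$, then $g\in\HH^2$.
\end{lemma}

\begin{proof}
We may take $M=I$. The power $\KK^n$ has the entire kernel $K_n$, where
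$K_1=K$ and $K_{n+1}(z,t)=\int_t^zK(z,\tau)K_n(\tau,t)\,d\tau$. If
$\|K\|\le C$ for $|z|,|t|\le r$, then by induction
$\|K_n\|\le C^n|z-t|^{n-1}/(n-1)!$ on the same set. Hence
$\mathcal N:=\sum_{n\ge1}(-\KK)^n$ is a Volterra operator, and
$g=(I+\mathcal N)(g+\KK g)\in\HH^2$.
\end{proof}

For $k>0$ consider the entire function
$j(\tau):=J_0(k\sqrt\tau)=\sum_{n\ge0}(-k^2\tau/4)^n/(n!)^2$. It satisfies
\begin{equation}\label{j}
j(0)=1,\qquad j'(0)=-k^2/4,\qquad \tau j''+j'=-(k^2/4)\,j .
\end{equation}

\begin{lemma}[Vekua]\label{Vekua}
The real solutions of $\Delta\phi+k^2\phi=0$ in $\Om$ are exactly the
functions
\begin{equation}\label{rep}
\phi(z)=b\,j(z\bar z)+2\re\int_0^zj\big(\bar z(z-t)\big)f(t)\,dt,
\qquad b\in\R,\quad f\in\HH .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Psi(z,t):=j(\bar z(z-t))$. By \eqref{j}, $\Psi$ solves the Helmholtz
equation in $z$ for every $t\in\C$, and
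$\bar\partial\Psi=(z-t)j'(\bar z(z-t))$ vanishes at $t=z$. Thus
$\partial\bar\partial$ passes under the integral in \eqref{rep} without a
boundary term, and \eqref{rep} is a solution.

Conversely, let $\phi$ be a real solution. Then
$\bar\partial(\Psi\,\partial\phi)=\partial(\phi\,\bar\partial\Psi)$, so
integration along paths in $\Om$ gives a function $P(z,t)$, entire in $t$,
with
\[
\partial P=\Psi\,\partial\phi,\qquad
\bar\partial P=\phi\,\bar\partial\Psi,\qquad P(0,t)=0 .
\]
By the second equation, $F(z):=P(z,z)$ is holomorphic in $\Om$. Near the
origin all these functions are power series in $z,\bar z,t$. Let the
superscript $\circ$ mean that the terms containing $\bar z$ are deleted.
Since $\Psi^\circ=1$, the first equation gives
$P^\circ=\phi^\circ-\phi(0)$, and therefore $F=F^\circ=\phi^\circ-\phi(0)$.

Take $b=\phi(0)$ and $f=F'$. Applying $\circ$ to the right side of
\eqref{rep} gives $b+F=\phi^\circ$. So the difference of the two sides is a
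real solution $\sum a_{mn}z^m\bar z^n$ with $a_{m0}=0$ and
$a_{0m}=\overline{a_{m0}}=0$ for all $m$. The Helmholtz equation reads
$4(m+1)(n+1)a_{m+1,n+1}=-k^2a_{mn}$, so all $a_{mn}$ vanish. By analyticity,
\eqref{rep} holds in $\Om$.
\end{proof}

\subsection{Reflection principle for the Navier equation}

An isometry $Tx=Qx+x_0$ of the plane, with $Q$ orthogonal, acts on vector
fields by
\[
T_*u(x):=Q\,u(T^{-1}x).
\]
This action maps solutions of \eqref{Navier} to solutions, and
$(T'T)_*=T'_*T_*$.

\begin{theorem}\label{reflection}
Let $u$ solve \eqref{Navier} in a simply connected domain $\Om$ and vanish on
an open line segment $\gamma\subset\Om$. Let $R$ be the reflection in the line
containing $\gamma$, and let $a\in\gamma$. Then there is a solution $w$ of
\eqref{Navier} in all of $\Om$ such that $w=R_*u$ near $a$.
\end{theorem}

\begin{proof}
We may assume that $a=0$ and $Rz=\bar z$. Treating real and imaginary parts
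separately, we may also assume that $u$ is real. Apply Lemma \ref{Vekua} to
the potentials $\phi_\alpha$ in \eqref{Hodge}, and write $j_\alpha$ for the
function $j$ with $k=k_\alpha$. Near $0$ we obtain
\begin{equation}\label{three}
\phi_\alpha=b_\alpha j_\alpha(z\bar z)
+\int_0^zj_\alpha\big(\bar z(z-t)\big)f_\alpha(t)\,dt
+\int_0^{\bar z}j_\alpha\big(z(\bar z-t)\big)g_\alpha(t)\,dt ,
\end{equation}
where $f_\alpha\in\HH$, and $g_\alpha(t):=\overline{f_\alpha(\bar t)}$ is
holomorphic near $0$. Replacing $z$ by $\bar z$ in \eqref{three} just
interchanges $f_\alpha$ and $g_\alpha$. It is therefore enough to show that
$g_p,g_s\in\HH$. Indeed, Lemma \ref{Vekua} then extends $\phi_\alpha\circ R$
to a solution $\psi_\alpha$ of the same Helmholtz equation in $\Om$, and
$w:=\grad\psi_p-\curl\psi_s$ equals $R_*u$ near $0$.

The boundary condition says that
\[
u_1+iu_2=2\bar\partial(\phi_p+i\phi_s)\qquad\text{and}\qquad
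u_1-iu_2=2\partial(\phi_p-i\phi_s)
\]
vanish for small real $z$. Apply $\bar\partial$ or $\partial$ to
\eqref{three} and then set $\bar z=z$. In both cases the first two terms
give elements of $\HH$. The third term gives $g_\alpha+A_\alpha g_\alpha$ and
$B_\alpha g_\alpha$, respectively, where $A_\alpha$ and $B_\alpha$ are the
Volterra operators with kernels
\[
z\,j_\alpha'\big(z(z-t)\big)\qquad\text{and}\qquad
(z-t)\,j_\alpha'\big(z(z-t)\big).
\]
By the identity theorem we conclude that
\begin{equation}\label{system}
g_p+ig_s+A_pg_p+iA_sg_s\in\HH,\qquad B_pg_p-iB_sg_s\in\HH .
\end{equation}
At $t=z$ the kernel of $B_\alpha$ vanishes and its $z$-derivative equals
$j_\alpha'(0)=-k_\alpha^2/4$. Hence
$-4(B_\alpha g_\alpha)''=k_\alpha^2g_\alpha+C_\alpha g_\alpha$ with a Volterra
operator $C_\alpha$. Differentiating the second relation in \eqref{system}
twice, we arrive at
\[
\begin{pmatrix}1&i\\ k_p^2&-ik_s^2\end{pmatrix}
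\begin{pmatrix}g_p\\ g_s\end{pmatrix}
+\begin{pmatrix}A_p&iA_s\\ C_p&-iC_s\end{pmatrix}
\begin{pmatrix}g_p\\ g_s\end{pmatrix}\in\HH^2 .
\]
The constant matrix has determinant $-i(k_p^2+k_s^2)\ne0$. Thus
$g_p,g_s\in\HH$ by Lemma \ref{Volterra}.
\end{proof}

\section{Uniqueness in inverse elastic scattering}\label{sec3}

From now on, a solution means a solution of \eqref{Navier}, and $B_r(x)$ is
the open disk with center $x$ and radius $r$. We first show that the copies of
a nodal polygon spread through any simply connected domain.

\begin{lemma}\label{dense}
Let $E$ be a bounded open set whose boundary is a finite union of line
segments. Let $u$ be a solution in $E$ that is continuous on $\overline E$ and
zero on $\partial E$. Given a simply connected domain $\Om$, let $X$ be the
set of points $x\in\Om$ for which there are an isometry $T$ and a solution $v$
in $\Om$ such that
\begin{equation}\label{copy}
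x\in T(E)\qquad\text{and}\qquad v=T_*u\ \text{ near }x .
\end{equation}
Then $X$ is either empty or dense in $\Om$.
\end{lemma}

\begin{proof}
Since $\Om$ is connected, it suffices to show that $\overline X\cap\Om$ is
open. Let $x_n\in X$ converge to $x\in\Om$, and let $T_n,v_n$ belong to $x_n$
as in \eqref{copy}. After passing to a subsequence, $T_n^{-1}x_n$ converges to
some $y\in\overline E$. Then $T_ny\to x$, because
$|T_ny-x_n|=|y-T_n^{-1}x_n|$.

Choose $\epsilon>0$ so small that $B_{2\epsilon}(x)\subset\Om$ and that
$\partial E\cap B_\epsilon(y)$ consists of finitely many radii, possibly none.
Fix $n$ so large that the disk $B:=B_\epsilon(T_ny)$ contains $x$ and $x_n$.
Then $B\subset\Om$, and we claim that $B\subset\overline X$.

Let $S_0$ be the component of $B\cap T_n(E)$ containing $x_n$. By analyticity,
$v_n=(T_n)_*u$ in $S_0$, so $S_0\subset X$. If $S_0=B$, the claim holds.
Otherwise $S_0$ is an open sector of $B$. Call an open sector $S$ of $B$
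\emph{admissible} if there are an isometry $T$ and a solution $v$ in $\Om$
such that
\[
S\subset T(E),\qquad
\text{the radii bounding $S$ lie in $T(\partial E)$},\qquad
v=T_*u\ \text{ in }S .
\]
The sector $S_0$ is admissible, and every admissible sector lies in $X$.

Let $S$ be admissible, and let $R$ be the reflection in one of its bounding
radii $\gamma$. By continuity, $v=0$ on $\gamma$. Theorem \ref{reflection}
gives a solution $w$ in $\Om$ that equals $R_*v$ near the midpoint of
$\gamma$. Hence $w=(RT)_*u$ in a nonempty open part of $R(S)$, and by
analyticity in all of $R(S)$. So $R(S)$ is admissible, with the pair $RT,w$.

Starting from $S_0$ and always reflecting counterclockwise, we get adjacent
admissible sectors of equal angle. The closures of finitely many of them
cover $B$. They may overlap, which does no harm since each sector has its own
pair $T,v$. Thus $B\subset\overline X$.
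\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that $D\ne\widetilde D$ have the same far-field pattern, and let $u$
and $\tilde u$ be their total fields. By (a), $u=\tilde u$ in the unbounded
component $G$ of $D^c\cap\widetilde D^c$. If both exteriors were contained in
$\overline G$, both obstacles would equal $\R^2\setminus\overline G$, as they
have no cracks. So we may assume that
\[
E:=D^c\setminus\overline G\neq\emptyset .
\]
This set is open and bounded. Its boundary is a finite union of segments,
since $\overline D$ and $\overline G$ are unions of closed cells cut out by
the lines through the sides of the two obstacles. Moreover $u=0$ on
$\partial E$: a point of $\partial E$ lies either on $\partial D$, or on
$\partial G\cap\partial\widetilde D$, where $u=\tilde u=0$.

Choose $\rho$ with $\overline D\cup\overline E\subset B_\rho(0)$, and take a
closed disk of radius $3\rho$ outside $B_\rho(0)$. Join a point of $E$ to this
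disk by a simple polygonal arc in $D^c$ that meets the disk only at its end.
A slight thickening of the disk and the arc is a simply connected domain
$\Om\subset D^c$.

The set $X$ of Lemma \ref{dense} contains $\Om\cap E$ (take $T=\mathrm{id}$
and $v=u$), so it is dense in $\Om$. Hence there is $x\in X$ with
$B_{2\rho}(x)\subset\Om$. Let $T,v$ be as in \eqref{copy}, and put
$y:=T^{-1}x\in E$. Then $(T^{-1})_*v$ is a solution in
$B_{2\rho}(y)\supset B_\rho(0)$ that equals $u$ near $y$. The set
$B_\rho(0)\setminus\overline D$ contains $y$, and it is connected because
$D^c$ is. So the two solutions agree on this set, and $u$ extends to a
solution in $\R^2$.

By (b), $u^{sc}=0$. Therefore $|u|^2=|u^{in}|^2=|c_p|^2+|c_s|^2>0$ everywhere,
which contradicts $u=0$ on $\partial E$.
\end{proof}

\begin{remark}
The proof does not use that the obstacles are connected. Of the incident wave
it uses only that it is a solution in $\R^2$ without zeros.
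\end{remark}

The mechanism is easy to see for a rectangular notch. Let
$\widetilde D=(-2,2)\times(-2,0)$, $E=(0,1)\times(-1,0)$ and
$D=\widetilde D\setminus\overline E$, and let $\Om$ consist of $E$, its open
upper side and the half-plane $\{x_2>0\}$. Equal far-field patterns would give
$u=0$ on $\partial E$. After $n$ upward reflections, the square $E$ and the
field on it have moved to $(0,1)\times(n-1,n)$, and by Theorem
\ref{reflection} the moved field still extends to $\Om$. Moving back, we find
that $u|_E$ extends to the disk of radius $n-\frac12$ about the center of $E$.
As $n$ is arbitrary, $u$ would be entire.

\begin{thebibliography}{99}

\bibitem{AR} G. Alessandrini and L. Rondi, Determining a sound-soft polyhedral
scatterer by a single far-field measurement, Proc. Amer. Math. Soc. 133
(2005), 1685--1691.

\bibitem{CY} J. Cheng and M. Yamamoto, Uniqueness in an inverse scattering
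problem within non-trapping polygonal obstacles with at most two incoming
waves, Inverse Problems 19 (2003), 1361--1384.

\bibitem{CK} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic
Scattering Theory, 4th ed., Springer, 2019.

\bibitem{DLT} H. Diao, H. Liu and L. Tao, Geometric rigidity and flexibility
in inverse obstacle scattering from a single far-field pattern,
arXiv:2612.39303.

\bibitem{Duffin} R. J. Duffin, Analytic continuation in elasticity,
J. Rational Mech. Anal. 5 (1956), 939--950.

\bibitem{EH} J. Elschner and G. Hu, Uniqueness and factorization method for
inverse elastic scattering with a single incoming wave, Inverse Problems 35
(2019), 094002; arXiv:1904.05093.

\bibitem{EY} J. Elschner and M. Yamamoto, Uniqueness in inverse elastic
scattering with finitely many incident waves, Inverse Problems 26 (2010),
045005.

\bibitem{HH} P. H\"ahner and G. C. Hsiao, Uniqueness theorems in inverse
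obstacle scattering of elastic waves, Inverse Problems 9 (1993), 525--534.

\bibitem{HKS} G. Hu, A. Kirsch and M. Sini, Some inverse problems arising from
elastic scattering by rigid obstacles, Inverse Problems 29 (2013), 015009.

\bibitem{HRV} G. Hu, V. Rana and M. Vashisth, Uniqueness in inverse elastic
scattering from traction-free polygonal obstacles with a single incoming wave,
arXiv:2610.11535.

\bibitem{Lewy} H. Lewy, On the reflection laws of second order differential
equations in two independent variables, Bull. Amer. Math. Soc. 65 (1959),
37--58.

\bibitem{LZ} H. Liu and J. Zou, Uniqueness in an inverse acoustic obstacle
scattering problem for both sound-hard and sound-soft polyhedral scatterers,
Inverse Problems 22 (2006), 515--524.

\bibitem{Sloss} J. M. Sloss, Reflection laws of systems of second order
elliptic differential equations in two independent variables with constant
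coefficients, Pacific J. Math. 24 (1968), no. 3.

\bibitem{Vekua} I. N. Vekua, New Methods for Solving Elliptic Equations,
North-Holland, Amsterdam, 1967.

\bibitem{WY} C. Wu and J. Yang, Nonuniqueness in inverse scattering from a
single plane wave: I. Schiffer's problem, arXiv:2612.38266.

\end{thebibliography}
\end{document}
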